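\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Hyperk\"ahler fourfolds with an automorphism of order 23]{Hyperk\"ahler fourfolds with an automorphism of order 23: fixed points and fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

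\begin{abstract}
The largest prime order of an automorphism of a hyperk\"ahler fourfold of $K3^{[2]}$-type is $23$. Such automorphisms are known to exist by the Torelli theorem. We determine their fixed locus: it consists of two points, with tangent weights $(9,11,13,15)$ and $(2,7,17,22)$. It follows that the quotient is rationally connected. We also prove that the three fourfolds admitting such an automorphism are Galois conjugate, and that each has a smallest field of definition, a cubic field of discriminant $-23$.
\end{abstract}

\maketitle

A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\omega$. It is \emph{of $K3^{[2]}$-type} if it is a deformation of the Hilbert square of a K3 surface. An automorphism is \emph{non-symplectic} if it does not fix $\omega$. If $g$ has order $23$ and fixes a point $P$, the \emph{weights} of $g$ at $P$ are the residues $w$ modulo $23$ such that the numbers $\zeta^w$ are the eigenvalues of $dg_P$. Here and below $\zeta=e^{2\pi i/23}$.

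A fourfold of $K3^{[2]}$-type has $b_2=23$, so a prime order $p$ of an automorphism is at most $23$. For $3\le p\le 19$, $p\ne5$, Boissi\`ere, Nieper-Wi\ss kirchen and Sarti \cite{BNS} computed the total mod $p$ Betti number of the fixed locus. Boissi\`ere, Camere and Sarti \cite{BCS} classified the non-symplectic actions in this range, and gave examples on Hilbert squares and on varieties of lines of cubic fourfolds.

The order $23$ does not occur on K3 surfaces or on cubic fourfolds. Boissi\`ere, Camere, Mongardi and Sarti \cite{BCMS} discovered that it nevertheless occurs on a fourfold of $K3^{[2]}$-type, with Picard lattice $\langle46\rangle$. Brandhorst and Cattaneo \cite{BC} then classified the non-symplectic automorphisms of odd prime order for the known deformation types; for $p=23$ the class group of $\Q(\zeta)$ enters. Both papers work with lattices and obtain the manifolds from the Torelli theorem. To our knowledge, neither the fixed locus of these automorphisms nor the field of definition of the fourfolds has been determined. We determine both.

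\begin{theorem}\label{main1}
Let $X$ be of $K3^{[2]}$-type and let $G\subset\Aut(X)$ have order $23$. Then $G$ has a generator $g$ with $g^*\omega=\zeta\omega$. The fixed locus of $g$ consists of exactly two points $P$ and $Q$, with weights
$$(9,11,13,15)\ \text{ at }P,\qquad (2,7,17,22)\ \text{ at }Q.$$
\end{theorem}

\begin{theorem}\label{main2}
In the same situation, the following hold.
\begin{enumerate}
\item The quotient $X/G$ is rationally connected. It has two singular points: a non-canonical one of type $\frac1{23}(4,5,6,7)$, and a terminal one.
\item The ample generator $h$ of $\operatorname{Pic}(X)$ descends to $X/G$. If $\chi$ is the character of $G$ on $\C\omega$, then for $k\ge1$
$$H^0(X,kh)\cong 1\oplus\chi^{-1}\oplus\chi^{-2}\oplus\C[G]^{\oplus k^2(23k^2+5)/2}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
Up to isomorphism there are three fourfolds of $K3^{[2]}$-type with an automorphism of order $23$, and they form one orbit under $\Aut(\C)$. They can be labelled $X_\theta$ by the three roots $\theta$ of
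$$x^3-x-1$$
in such a way that $X_\theta$ has a model over a subfield $k\subset\C$ if and only if $\theta\in k$.
\end{theorem}

The number three is in essence contained in \cite{BC}; the Galois action and the models are the new part. The obstruction to descent holds in every dimension.

\begin{theorem}\label{main4}
Let $X$ be a hyperk\"ahler manifold with $b_2(X)\le44$ and with a non-symplectic automorphism of order $23$. Then every subfield of $\C$ over which $X$ has a model contains a root of $x^3-x-1$. In particular $X$ has no model over $\Q$, nor over any abelian extension of $\Q$.
\end{theorem}

The condition on $b_2$ holds for all known deformation types.

The proof of Theorem \ref{main1} begins with Smith theory, as in \cite{BNS}. It then uses the holomorphic Lefschetz formula for the sheaves $\Omega^p_X$, which Camere \cite{Ca} and Mongardi \cite{Mo} applied to symplectic automorphisms. One combination of these formulas is linear in the cotangents of the weights, and it has only one solution. Theorems \ref{main3} and \ref{main4} rest on complex multiplication. For K3 surfaces this method is due to Rizov \cite{Ri} and Valloni \cite{Va}, and the reduction to abelian varieties used here is a form of van Geemen's half twist \cite{vG}.

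\begin{remark}
We do not obtain equations for $X_\theta$. Finding a projective construction of these fourfolds remains open.
\end{remark}

\bigskip
{\bf Notation}
\medskip

\begin{itemize}
\item $E=\Q(\zeta)\subset\C$, $\ E_0=E\cap\mathbb R$, $\ O=\Z[\zeta]$, $\ \fp=(1-\zeta)O$;
\item $\Cl(E)$: the class group of $E$, and $H$: its Hilbert class field;
\item $\Phi_{23}$: the $23$rd cyclotomic polynomial;
\item $(\ ,\ )$: the Beauville--Bogomolov form on $H^2(X,\Z)$;
\item $\Lambda=U^{3}\oplus E_8(-1)^{2}\oplus\langle-2\rangle$: the $K3^{[2]}$ lattice;
\item $\langle n\rangle\in\{1,\dots,22\}$: the residue of an integer $n$ prime to $23$;
\item $f(w)=\dfrac1{1-\zeta^w}-\dfrac12=\dfrac i2\cot\dfrac{\pi w}{23}$ for $23\nmid w$, so that $f(-w)=-f(w)$.
\end{itemize}

\section{Preliminaries}

We collect the known results that will be used. The \emph{divisibility} of $h\in\Lambda$ is the positive generator of $(h,\Lambda)$.

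\begin{proposition}\label{basic}
Let $X$ and $X'$ be of $K3^{[2]}$-type.
\begin{enumerate}
\item $($\cite{Be}, \cite{Ma1}, \cite{BNS}$)$ The group $H^*(X,\Z)$ is torsion free and vanishes in odd degrees, and $H^2(X,\Z)\cong\Lambda$. The cup product embeds $\Sym^2H^2(X,\Z)$ in $H^4(X,\Z)$ with index $2^{23}\cdot5$.
\item $($\cite{EGL}$)$ A line bundle of square $2d$ has Euler characteristic $\binom{d+3}2$.
\item $($\cite{Ve}, \cite{Ma2}; see also \cite{Deb}$)$ A Hodge isometry $H^2(X',\Z)\to H^2(X,\Z)$ that sends a K\"ahler class to a K\"ahler class is induced by a unique isomorphism $X\to X'$.
\item $($\cite{Hu}$)$ Every $\omega\in\Lambda\otimes\C$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$ is the period of some $X$. If $X$ has a line bundle of positive square, then it is projective.
\item $($\cite{Ap}; see also \cite{Deb}$)$ The moduli space of fourfolds of $K3^{[2]}$-type with a primitive polarization of given square and divisibility is connected.
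\end{enumerate}
\end{proposition}

\begin{proposition}[Holomorphic Lefschetz formula, \cite{AS}]\label{lef}
Let $g$ be an automorphism of order $23$ of a compact K\"ahler manifold $X$, and put $L(\cO_X)=\sum_q(-1)^q\Tr(g^*|H^q(X,\cO_X))$.
\begin{enumerate}
\item If the fixed locus is finite, then
$$\sum_{p,q}(-1)^{p+q}y^p\,\Tr(g^*|H^{p,q}(X))=\sum_{g(P)=P}\ \prod_w\frac{1-y\zeta^w}{1-\zeta^w},$$
where $w$ runs through the weights at $P$.
\item If the fixed locus is one smooth rational curve, whose normal bundle is a sum of line bundles of degrees $d_j$ and weights $w_j$, then
$$L(\cO_X)=\Big(1-\sum_j\frac{d_j\zeta^{w_j}}{1-\zeta^{w_j}}\Big)\prod_j\frac1{1-\zeta^{w_j}}.$$
\end{enumerate}
\end{proposition}

\begin{proposition}[Chowla \cite{Ch}]\label{chowla}
The numbers $f(1),\dots,f(11)$ are linearly independent over $\Q$.
\end{proposition}

\begin{proposition}[Koll\'ar--Larsen \cite{KL}]\label{KL}
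Let $X$ be a simply connected projective manifold with trivial canonical bundle which is not a non-trivial product. If $X\dashrightarrow B$ is dominant and $\dim B<\dim X$, then $B$ is rationally connected.
\end{proposition}

\begin{proposition}\label{CM}
\begin{enumerate}
\item $($Andr\'e \cite{An}, with Deligne \cite{De}$)$ Let $X$ be a projective hyperk\"ahler manifold with $b_2>3$. Every Hodge class in a tensor construction on $H^2(X,\Q)$ and on the cohomology of abelian varieties is absolute Hodge. In particular, for $\sigma\in\Aut(\C)$, the conjugate of its image in \'etale cohomology comes from a rational class on the conjugate varieties.
\item $($\cite{Sh}, Theorem 18.6$)$ Let $A$ be a complex abelian variety with complex multiplication by $O$, of CM type $\Psi\subset\Gal(E/\Q)$. Suppose that $\sigma\in\Aut(\C/E)$ acts on $H$ as the Artin symbol of an ideal $\fa$ of $O$. Then, as $O$-modules,
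$$H_1(A^\sigma,\Z)\cong\Big(\prod_{\rho\in\Psi}\rho^{-1}(\fa)\Big)^{-1}H_1(A,\Z).$$
\end{enumerate}
\end{proposition}

\begin{lemma}\label{field}
\begin{enumerate}
\item $\Cl(E)\cong\Z/3$, and complex conjugation acts on it by inversion.
\item Every fractional ideal of $E_0$ has a generator with arbitrarily prescribed signs, and every totally positive unit of $E_0$ is a square.
\item $H$ is the compositum of $E$ and the splitting field $K$ of $x^3-x-1$, and $\Gal(H/\Q)\cong S_3\times\Z/11$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class numbers of $E$ and $E_0$ are $3$ and $1$ \cite{Wa}. So $\fa\bar\fa$ is principal for every $\fa$, which gives (1).

The extension $E/E_0$ is ramified at $\fp$, hence is disjoint from the narrow Hilbert class field of $E_0$. So the narrow class number of $E_0$ divides $3$. It is also a power of $2$, hence is $1$. This gives (2).

The field $K$ is the Hilbert class field of $\Q(\sqrt{-23})$, and $E$ has degree $11$ over $\Q(\sqrt{-23})$. Thus $KE/E$ is an unramified cyclic cubic extension, which gives (3).
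\end{proof}

\section{The action on cohomology}

In this section and the next, $X$ is of $K3^{[2]}$-type and $G=\langle g\rangle\subset\Aut(X)$ has order $23$.

By Proposition \ref{basic}(3), $g$ acts non-trivially on $H^2(X,\Q)$. Its characteristic polynomial is therefore $(t-1)\Phi_{23}(t)$. The invariant subspace is a rational line which contains a K\"ahler class, so it is spanned by a primitive ample class $h$. In particular $\omega$ is not invariant. From now on we choose the generator so that
$$g^*\omega=\zeta\omega.$$

The lattice $T=h^\perp$ is a projective $O$-module of rank one, with $\zeta$ acting as $g^*$. The classes of type $(1,1)$ in $T\otimes\Q$ form a proper $E$-subspace, which must be zero. So $\operatorname{Pic}(X)=\Z h$, and $T$ is the transcendental lattice.

\begin{lemma}\label{free}
\begin{enumerate}
\item $H^j(X,\F_{23})$ is a free $\F_{23}[G]$-module for $j=2,4,6$.
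\item The class $h$ has square $46$ and divisibility $2$, and $T^*=\fp^{-1}T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $V=H^2(X,\F_{23})$ has dimension $23$. It contains $T/23T\cong\F_{23}[t]/(t-1)^{22}$, so the Jordan type of $g^*$ on $V$ is $(23)$ or $(22,1)$. Since $|\det\Lambda|=2$, the form on $V$ is non-degenerate. In a unipotent element of an orthogonal group of odd characteristic, each even block size occurs an even number of times. So the type is $(23)$, that is, $V\cong\F_{23}[G]$.

The dual module $H^6(X,\F_{23})$ is then free too. By Proposition \ref{basic}(1), $H^4(X,\F_{23})=\Sym^2V$. This is the permutation module on the unordered pairs of elements of $G$, with repetition allowed. As $|G|$ is odd, $G$ permutes these pairs freely.

(2) Let $N=\sum_{j=0}^{22}(g^*)^j$. For $x\in H^2(X,\Z)$ we have
$$23x=Nx+(23x-Nx)\in\Z h\oplus T.$$
The group $H^2(X,\Z)/(\Z h\oplus T)$ is cyclic, and it is non-trivial because $V$ is indecomposable. So it has order $23$. Hence $(h,h)\cdot|\det T|=2\cdot23^2$, and both factors are divisible by $23$. Since $(h,h)$ is even, we get $(h,h)=46$ and $|\det T|=23$. The divisibility of $h$ is then $46/23=2$. Finally, $T^*/T$ is an $O$-module of order $23$, so $T^*=\fp^{-1}T$.
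\end{proof}

\begin{lemma}\label{smith}
The fixed locus $X^G$ consists either of two points or of one smooth rational curve.
\end{lemma}

\begin{proof}
Both $g^*$ and $(g^*)^2$ have trace $0$ on $H^2(X,\Q)$. So $g^*$ has trace $0$ on $H^2$, on $H^4=\Sym^2H^2$ and on $H^6$. The topological Lefschetz formula gives $e(X^G)=2$.

Now take coefficients in $\F_{23}$ and let $n>8$. By the localization theorem (\cite{Br}, Chapter VII),
$$H^n_G(X)\cong H^n(BG\times X^G),$$
and the dimension of the right side is the total Betti number of $X^G$. Consider the spectral sequence $H^i(G,H^j(X))\Rightarrow H^{i+j}_G(X)$. By Lemma \ref{free}(1), the only non-zero terms with $i+j=n$ have $j=0$ or $j=8$, and each has dimension $1$. So the total Betti number of $X^G$ is at most $2$.

A component of $X^G$ of dimension $r$ is a projective manifold, and contributes at least $r+1$ to this number. Together with $e(X^G)=2$, this proves the lemma.
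\end{proof}

\section{The fixed locus}

Since $H^{2j}(X,\cO_X)$ is spanned by $\bar\omega^j$, we have
\begin{equation}\label{LO}
L(\cO_X)=1+\zeta^{-1}+\zeta^{-2}\in O.
\end{equation}
We shall compute in the local ring $O_\fp$, in which $23$ has valuation $22$. Take as uniformizer the truncated logarithm $s=-\sum_{j=1}^5(1-\zeta)^j/j$. For an integer $w$ we have $\zeta^w\equiv\sum_{j=0}^5(ws)^j/j!$ modulo $s^6$. Hence, if $23\nmid w$,
\begin{equation}\label{exp}
1-\zeta^w\equiv-ws\pmod{s^2},\qquad f(w)\equiv-\frac1{ws}-\frac{ws}{12}\pmod{s^3}.
\end{equation}
At a fixed point, $\omega$ pairs the tangent eigenspace of weight $w$ perfectly with that of weight $1-w$.

\begin{lemma}\label{nocurve}
The fixed locus $X^G$ is not a curve.
\end{lemma}

\begin{proof}
Suppose that $X^G=C\cong\mathbf P^1$. The subbundle of $T_X|_C$ of weight $0$ is $T_C$, so the subbundle of weight $1$ is its dual $\cO(-2)$. The sum of the other eigenbundles has rank $2$ and is self-dual. It is therefore $\cO(e)\oplus\cO(-e)$ for some integer $e$, with weights $a$ and $b=1-a$, both prime to $23$. We allow $a\equiv b$.

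The degrees in the normal bundle add up to $-2$, and $\zeta^w/(1-\zeta^w)=f(w)-\frac12$. So Proposition \ref{lef}(2) becomes
$$2f(1)-e\big(f(a)-f(b)\big)=(1-\zeta)(1-\zeta^a)(1-\zeta^b)\,L(\cO_X).$$
By \eqref{LO} the right side is divisible by $s^3$. Expand the left side by \eqref{exp}. The coefficients of $s^{-1}$ and of $s$ are rational numbers, and both must be divisible by $23$. Thus, in $\F_{23}$,
$$2=e\Big(\frac1a-\frac1b\Big)=-\frac{e(a-b)}{ab},\qquad 2=e(a-b).$$
It follows that $ab=-1$. Then $(a-b)^2=(a+b)^2-4ab=5$. But $5$ is not a square modulo $23$.
\end{proof}

So $X^G$ consists of two points. Let $W$ be the list of the eight weights at these points, counted with multiplicity.

\begin{lemma}\label{linear}
We have $\ \sum_{w\in W}f(w)=-2(\zeta-\zeta^{-1})-(\zeta^2-\zeta^{-2})$.
\end{lemma}

\begin{proof}
Let $F(y)$ be the polynomial in Proposition \ref{lef}(1). From the fixed point side, $F(1)=2$ and
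$$F'(1)=-\sum_{w\in W}\frac{\zeta^w}{1-\zeta^w}=4-\sum_{w\in W}f(w).$$
As the odd cohomology vanishes, this gives
\begin{equation}\label{deriv}
-\sum_{w\in W}f(w)=F'(1)-2F(1)=\sum_{p,q}(p-2)\Tr(g^*|H^{p,q}).
\end{equation}

The trace on $H^2$ is $0$, so the trace on $H^{1,1}$ is $\tau=-\zeta-\zeta^{-1}$. The trace on its dual $H^{3,3}$ is also $\tau$. Since $H^4=\Sym^2H^2$, we have $H^{3,1}=\omega H^{1,1}$ and $H^{1,3}=\bar\omega H^{1,1}$. The sums $\sum_q\Tr(g^*|H^{p,q})$ for $p=0,1,3,4$ are therefore
$$1+\zeta^{-1}+\zeta^{-2},\qquad(1+\zeta^{-1})\tau,\qquad(1+\zeta)\tau,\qquad1+\zeta+\zeta^2.$$
So the right side of \eqref{deriv} equals
$$2(\zeta-\zeta^{-1})+2(\zeta^2-\zeta^{-2})+(\zeta-\zeta^{-1})\tau=2(\zeta-\zeta^{-1})+(\zeta^2-\zeta^{-2}).\qedhere$$
\end{proof}

\begin{lemma}\label{pairs}
The list $W$ consists of the pairs $\{2,22\}$, $\{7,17\}$, $\{9,15\}$, $\{11,13\}$.
\end{lemma}

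\begin{proof}
The list $W$ is a union of four pairs $\{a,1-a\}$, and each such pair has a unique representative $a$ with $2\le a\le12$. It contributes $f(a)-f(a-1)$ to the sum in Lemma \ref{linear}. For $a=12$ this contribution is $-2f(11)$. So the eleven numbers $f(a)-f(a-1)$ span the same $\Q$-vector space as $f(1),\dots,f(11)$. By Proposition \ref{chowla} they are linearly independent.

Hence at most one list of pairs satisfies the identity of Lemma \ref{linear}. It remains to check that the list $W_0$ in the statement does.

For a primitive $23$rd root of unity $u$ one has $1/(1-u)=-\frac1{23}\sum_{j=1}^{22}ju^j$. If $nw\equiv-1\pmod{23}$, it follows that
$$f(w)=\sum_{k=1}^{22}\Big(\frac{\langle kn\rangle}{23}-\frac12\Big)\zeta^k.$$
For $w=22,11,15,17,9,13,2,7$ we get $n=1,2,3,4,5,7,11,13$. Let $S_k$ be the sum of $\langle kn\rangle$ over these eight values of $n$. The residues are as follows.
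$$\begin{array}{c|rrrrrrrr|c}
k&\multicolumn{8}{c|}{\langle kn\rangle}&S_k\\\hline
1&1&2&3&4&5&7&11&13&46\\
2&2&4&6&8&10&14&22&3&69\\
3&3&6&9&12&15&21&10&16&92\\
4&4&8&12&16&20&5&21&6&92\\
5&5&10&15&20&2&12&9&19&92\\
6&6&12&18&1&7&19&20&9&92\\
7&7&14&21&5&12&3&8&22&92\\
8&8&16&1&9&17&10&19&12&92\\
9&9&18&4&13&22&17&7&2&92\\
10&10&20&7&17&4&1&18&15&92\\
11&11&22&10&21&9&8&6&5&92
\end{array}$$
Moreover $S_{23-k}=184-S_k$. Therefore
$$\sum_{w\in W_0}f(w)=\sum_{k=1}^{22}\Big(\frac{S_k}{23}-4\Big)\zeta^k=-2\zeta-\zeta^2+\zeta^{-2}+2\zeta^{-1},$$
as required.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main1}.}

By Lemmas \ref{smith}, \ref{nocurve} and \ref{pairs}, it remains to distribute the four pairs between the two points. Let $\Pi_1$ and $\Pi_2$ be the products of the four weights at the two points. Proposition \ref{lef}(1) with $y=0$ and \eqref{exp} give
$$s^4L(\cO_X)\equiv\Pi_1^{-1}+\Pi_2^{-1}\pmod s.$$
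By \eqref{LO} we get $\Pi_1+\Pi_2\equiv0\pmod{23}$.

The products of the pairs in Lemma \ref{pairs} are $-2$, $4$, $-3$, $5$ modulo $23$, in that order. The three ways of grouping them give
$$(-2)\cdot4+(-3)\cdot5=-23,\quad(-2)(-3)+4\cdot5=26,\quad(-2)\cdot5+4\cdot(-3)=-22.$$
Only the first is divisible by $23$. So one point has the weights $2,22,7,17$, and the other has the weights $9,15,11,13$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main2}.}

(1) Put $Y=X/G$. The weights of $g^{11}$ at $P$ are $7,6,5,4$. Their sum is $22$, so the weighted blow-up $\pi:Y'\to Y$ of the image of $P$ with weights $\frac1{23}(7,6,5,4)$ satisfies
$$K_{Y'}=\pi^*K_Y-\tfrac1{23}D\equiv-\tfrac1{23}D,$$
where $D$ is the exceptional divisor. Thus this point is not canonical.

At $Q$, the sum of the weights of $g^k$, for $1\le k\le22$, is
$$\big(\langle2k\rangle+\langle22k\rangle\big)+\big(\langle7k\rangle+\langle17k\rangle\big).$$
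Each bracket is $k$ or $k+23$, and the first is $k+23$ if $k\le11$. So the sum always exceeds $23$, and the image of $Q$ is terminal by the Reid--Tai criterion.

The canonical class of a resolution of $Y'$ pushes forward to $-\frac1{23}D$, so it is not pseudo-effective. By \cite{BDPP}, $Y$ is uniruled. The base $B$ of its maximal rationally connected fibration therefore has dimension less than $4$. Now $B$ is rationally connected by Proposition \ref{KL}, and it is not uniruled by \cite{GHS}. So $B$ is a point.

(2) Linearize $h$ so that $G$ acts trivially on the fibre at $P$. In the holomorphic Lefschetz formula for $h$, the term at $P$ is the same as for $\cO_X$, and the term at $Q$ is multiplied by a $23$rd root of unity $\lambda$. So the two Lefschetz numbers differ by
$$(\lambda-1)\prod_{w=2,7,17,22}(1-\zeta^w)^{-1}.$$
This is an algebraic integer only if $\lambda=1$. Hence $G$ acts trivially on both fibres, and $h$ descends to $Y$.

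By Kodaira vanishing, the trace of $g^*$ on $H^0(X,kh)$ is now $L(\cO_X)$ for every $k\ge1$. So this representation differs from $1\oplus\chi^{-1}\oplus\chi^{-2}$ by a multiple of the regular representation. The multiple is found from
$$h^0(X,kh)=\binom{23k^2+3}{2}=3+23\cdot\frac{k^2(23k^2+5)}2.\qed$$

\section{The three fourfolds}

Let $X$ be as in Theorem \ref{main4}, and let $g$ have order $23$ with $g^*\omega=\zeta\omega$. The invariant part of $H^2(X,\mathbb R)$ is rational, is of type $(1,1)$, and contains a K\"ahler class. So $X$ is projective. Since $b_2\le44$, the lattice
$$T_X=\ker\Phi_{23}(g^*)\subset H^2(X,\Z)$$
has rank one over $O$.

The transcendental lattice of $X$ is a non-zero primitive $O$-submodule of $T_X$, so it equals $T_X$. A Hodge endomorphism of the transcendental lattice is determined by its eigenvalue on $\omega$, and $a\in O$ acts with eigenvalue $a$. Thus the $O$-module $T_X$ depends only on $X$. We denote its class by
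$$c(X)\in\Cl(E).$$

The following lemma is in essence due to \cite{BCMS} and \cite{BC}. We include a proof, since we need it in this precise form.

\begin{lemma}\label{three}
The map $X\mapsto c(X)$ is a bijection from the set $\mathcal S$ of isomorphism classes of fourfolds of $K3^{[2]}$-type with an automorphism of order $23$ onto $\Cl(E)$. For each of them $\Aut(X)\cong\Z/23$.
\end{lemma}

\begin{proof}
Identify $T=T_X$ with a fractional ideal $I$. The form on $T$ is $\zeta$-invariant, so
$$(x,y)=\Tr_{E/\Q}(\alpha x\bar y)$$
for some $\alpha\in E_0$. It has signature $(2,20)$ and is positive on the plane spanned by the real and imaginary parts of $\omega$. The different of $E$ is $\fp^{21}$, and $T^*=\fp^{-1}T$ by Lemma \ref{free}. These facts amount to the conditions
\begin{equation}\label{alpha}
\alpha I\bar I=\fp^{-20},\qquad\alpha>0,\qquad\text{the ten other conjugates of $\alpha$ are negative.}
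\end{equation}
The ideals $I\bar I$ and $\fp^{20}$ come from $E_0$. By Lemma \ref{field}(2), for every $I$ there is a solution $\alpha$ of \eqref{alpha}, and it is unique up to the square of a unit of $E_0$. So the class of $I$ determines $T$ up to Hodge isometry.

\emph{Injectivity.} Suppose that $c(X)=c(X')$, and let $\varphi:T_{X'}\to T_X$ be a Hodge isometry. The only isometries of a discriminant form on $\Z/23$ are $\pm1$. So one of $\pm\varphi$ extends to an isometry $H^2(X',\Z)\to H^2(X,\Z)$ which sends $h'$ to $h$. By Proposition \ref{basic}(3), $X\cong X'$.

\emph{Surjectivity.} A solution of \eqref{alpha} defines a lattice $T$ of signature $(2,20)$ with $T^*=\fp^{-1}T$. It is even: if $x=(1-\zeta)y$ with $y\in T^*$, then $(x,x)=2(x,y)$.

Choose a primitive $h\in\Lambda$ of square $46$ and divisibility $2$. For example, take $h=2u-\delta$, where $u\in U$ has square $12$ and $\delta$ generates $\langle-2\rangle$. Then $h^\perp$ is even, of signature $(2,20)$ and determinant $23$. The two discriminant forms on $\Z/23$ have different signatures modulo $8$. So $T$ and $h^\perp$ have the same discriminant form, and $T\cong h^\perp$ by \cite{Ni}, Corollary 1.13.3.

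Multiplication by $\zeta$ is trivial on $T^*/T$, so it extends to an isometry of $\Lambda$ fixing $h$. Take an eigenvector with eigenvalue $\zeta$ as a period. Proposition \ref{basic}(4) gives a projective fourfold $X$ with $\operatorname{Pic}(X)=\Z h$. The isometry fixes an ample class, so it comes from an automorphism of order $23$. By construction $c(X)=[I]$.

\emph{Automorphisms.} The Hodge endomorphisms of $T\otimes\Q$ form a field containing $E$, which equals $E$ for reasons of dimension. An automorphism of $X$ fixes $h$ and acts on $T$ by a unit $\epsilon\in O$ with $\epsilon\bar\epsilon=1$. So $\epsilon=\pm\zeta^j$. It must act trivially on $T^*/T$, so the sign is $+$.
\end{proof}

\section{Fields of definition}

\begin{lemma}\label{recip}
Let $X$ be as in Theorem \ref{main4}.
\begin{enumerate}
\item If $\sigma\in\Aut(\C/E)$ acts on $H$ as the Artin symbol of $\fa$, then
$$c(X^\sigma)=[\fa]^2\,c(X).$$
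\item The complex conjugate manifold $\bar X$ has $c(\bar X)=c(X)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variety $X^\sigma$ is symplectic, has the same Hodge numbers as $X$, and has no non-trivial connected finite \'etale covers. By the decomposition theorem \cite{Be} it is hyperk\"ahler. The automorphism $g^\sigma$ multiplies its symplectic form by $\sigma(\zeta)=\zeta$. Hence the canonical isomorphism of \'etale cohomology groups restricts to an $O$-linear isomorphism
$$T_X(1)\otimes\widehat\Z\cong T_{X^\sigma}(1)\otimes\widehat\Z.$$

Choose a CM type $\Psi$ containing the identity, and let $\Psi'$ be obtained from it by replacing the identity by complex conjugation. Let $A$ and $A'$ be abelian varieties with complex multiplication by $O$, of types $\Psi$ and $\Psi'$. Put
$$M=\operatorname{Hom}_O\big(H_1(A,\Z),H_1(A',\Z)\big),$$
and define $M^\sigma$ in the same way from $A^\sigma$ and $A'^\sigma$. Again $M\otimes\widehat\Z\cong M^\sigma\otimes\widehat\Z$, compatibly with $O$.

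The eigenline of $E$ in $M\otimes\C$ belonging to the identity embedding has Hodge type $(1,-1)$. Its conjugate has type $(-1,1)$, and all other eigenlines have type $(0,0)$. The same is true for $T_X(1)$. So any $E$-linear isomorphism
$$\varphi:M\otimes\Q\to T_X(1)\otimes\Q$$
is an isomorphism of Hodge structures. Write $T_X(1)=\mathfrak c\,\varphi(M)$ with a fractional ideal $\mathfrak c$.

By Proposition \ref{CM}(1), $\varphi$ is absolute Hodge. So there is an $E$-linear isomorphism $\varphi^\sigma:M^\sigma\otimes\Q\to T_{X^\sigma}(1)\otimes\Q$ which agrees with $\varphi$ after tensoring with $\widehat\Z$. An equality of lattices can be checked after tensoring with $\widehat\Z$. Hence $T_{X^\sigma}(1)=\mathfrak c\,\varphi^\sigma(M^\sigma)$ with the same $\mathfrak c$. Proposition \ref{CM}(2) and Lemma \ref{field}(1) now give
$$\frac{c(X^\sigma)}{c(X)}=\frac{[M^\sigma]}{[M]}=\prod_{\rho\in\Psi}[\rho^{-1}(\fa)]\prod_{\rho\in\Psi'}[\rho^{-1}(\fa)]^{-1}=[\fa][\bar\fa]^{-1}=[\fa]^2.$$

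(2) The manifold $\bar X$ has the same transcendental lattice as $X$, with $\bar\omega$ in place of $\omega$. So the $O$-module structure is conjugated, and Lemma \ref{field}(1) applies.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main4}.}

Suppose that $X$ has a model over $k$, and let $\sigma\in\Aut(\C/kE)$. Then $X^\sigma\cong X$, so $[\fa]^2=1$ in Lemma \ref{recip}(1). As $\Cl(E)$ has order $3$, the ideal $\fa$ is principal, and $\sigma$ is trivial on $H$. Therefore $H\subset kE$.

By Lemma \ref{field}(3), $x^3-x-1$ splits in $kE$. The degree $[kE:k]$ divides $22$, so this cubic is reducible over $k$ and has a root in $k$. No abelian extension of $\Q$ contains such a root, because the Galois group of the cubic is $S_3$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main3}.}

We first check that $\Aut(\C)$ preserves the three-element set $\mathcal S$ of Lemma \ref{three}. Let $S$ be a K3 surface whose Picard group is generated by an ample class $u$ of square $12$. Let $2\delta$ be the class of the exceptional divisor of $S^{[2]}$. Since $u$ is very ample and $S$ contains no line, $u-\delta$ is nef. So is $u$, and hence $2u-\delta$ is ample. It has square $46$ and divisibility $2$.

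By Lemma \ref{free}(2) and Proposition \ref{basic}(5), each $X\in\mathcal S$ is joined to $S^{[2]}$ by a chain of smooth projective families over connected algebraic bases. Conjugating these families shows that $X^\sigma$ is of $K3^{[2]}$-type. Thus $X^\sigma\in\mathcal S$.

Identify $\mathcal S$ with $\Cl(E)\cong\Z/3$. By Lemma \ref{recip}, the group $\Aut(\C/H)$ acts trivially, $\Aut(\C/E)$ induces all translations, and complex conjugation acts by inversion. We obtain a surjection
$$\Gal(H/\Q)\cong S_3\times\Z/11\longrightarrow S_3.$$
Its kernel is the only subgroup of order $11$, whose fixed field is $K$. So the stabilizers of the three elements of $\mathcal S$ are the three groups $\Aut(\C/\Q(\theta))$. This defines the labelling $X_\theta$. If $X_\theta$ has a model over $k$, then $\Aut(\C/k)$ fixes $\theta$, so $\theta\in k$.

It remains to descend $X=X_\theta$ to $k=\Q(\theta)$. Since $X$ has finitely many conjugates, it is defined over $\overline\Q$ \cite{GD}. From now on we regard $X$ and $\omega$ as defined over $\overline\Q$. For each $\sigma\in\Gal(\overline\Q/k)$ there are exactly $23$ isomorphisms $\psi_\sigma:X^\sigma\to X$, by Lemma \ref{three}. Write
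$$\psi_\sigma^*\omega=\lambda_\sigma\,\omega^\sigma.$$
Changing $\psi_\sigma$ multiplies $\lambda_\sigma$ by an arbitrary $23$rd root of unity. So $\lambda_\sigma^{23}$ is independent of the choice, and it is a continuous $1$-cocycle with values in $\overline\Q^{\,\times}$.

By Hilbert's Theorem 90, $\lambda_\sigma^{23}=\sigma(\beta)/\beta$ for some $\beta$. After replacing $\omega$ by $\beta^{1/23}\omega$ we have $\lambda_\sigma^{23}=1$ for all $\sigma$. Then there is exactly one $\psi_\sigma$ with $\psi_\sigma^*\omega=\omega^\sigma$. By uniqueness, these isomorphisms satisfy $\psi_{\sigma\rho}=\psi_\sigma\circ\sigma(\psi_\rho)$, and $\psi_\sigma$ is the identity when $\sigma$ fixes a number field over which $X$ and $\omega$ are defined. Since $X$ is projective, Weil's descent theorem gives a model of $X$ over $k$. \qed

\end{document}
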